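# From crystalline to glassy behaviour in a short range Potts ferromagnet

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the quench from infinite to zero temperature of nearest neighbour Potts ferromagnets on the infinite square lattice. From simulations, de Oliveira and Petri proposed that the energy per site relaxes to zero when the number $q$ of colours is small, and to a positive, glassy value when $q>4$. We prove that:

- with uniform couplings and $q=2$ the energy tends to zero, which settles a conjecture of Camia, De Santis and Newman;
- with one bond in four tripled in a periodic pattern, and Glauber dynamics, the energy tends to zero for $q=2$ and stays positive for every $q>4$.

If ties are broken with a bias, the second model is glassy also at $q=4$, where its equilibrium transition is continuous. The uniform lattice with $q\ge3$ remains open.

## Introduction

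Whether a system with neither disorder nor frustration can fail to order is a basic question in the study of glasses. De Oliveira and Petri (2002) simulated the square lattice Potts model and extrapolated to infinite size first and to infinite time afterwards. They found a positive residual energy for $q>4$, and suggested that this threshold is the one at which the equilibrium transition becomes discontinuous.

Later simulations have not settled the matter. Olejarz *et al.* (2013) observed very late avalanches, and Chippari *et al.* (2021) saw large samples escape from blocked states. Rigorous work concerns mostly $q=2$. Nanda *et al.* (2000) showed that each spin flips infinitely often, but lowers the energy only finitely often. Camia *et al.* (2002) showed that the late state is locally either uniform or striped, and uniform with probability at least $1/2$. They conjectured that the energy tends to zero, and we know of no proof. On lattices with finite stable clusters, such as the honeycomb, the residual energy is positive for all $q\ge2$, so there is no threshold.

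Here we prove that conjecture. We also give what is, to our knowledge, the first proof that a planar Potts ferromagnet passes from crystalline to glassy behaviour as $q$ increases. The next section states the results. The glassy case comes first, followed by the two-colour case.

## The Potts model

Each site of $\mathbb Z^2$ carries one of $q$ colours. A bond is *broken* if its ends differ, and the energy is the sum of the couplings $J$ of the broken bonds. The initial colours are independent and uniform.

Let $u(t)$ be the mean energy per site on the infinite lattice, which is the limit of large periodic systems at fixed $t$. It is non-increasing, with limit $u^*$. As in de Oliveira and Petri (2002), the quench is *glassy* if $u^*>0$.

*Uniform lattice.* Here $J=1$ and we take $q=2$. Flips that lower the energy have rate $1$, and neutral flips have rate $\varepsilon\in(0,1]$. Up to the unit of time, $\varepsilon=1$ is the Metropolis rule of de Oliveira and Petri. The value $\varepsilon=1/2$ is the Glauber rule.

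*Dimerized lattice.* Here $J=3$ on the *strong* bonds, from $(i,j)$ to $(i+1,j)$ with $i+j$ even. All other bonds are *weak*, with $J=1$. Each site thus has one *partner* and three weak neighbours.

Each site has a clock that rings at rate $1$, and at a ring it takes a colour of least energy. The partner's colour is always such a colour, and a tie can occur only if the three weak neighbours agree. We therefore declare each ring *weak* with probability $\varepsilon\in(0,1)$. At a weak ring the site copies its weak neighbours if they agree. In every other case it copies its partner. The value $\varepsilon=1/2$ is the standard Glauber (heat bath) rule.

**Theorem.**

a) On the uniform lattice with $q=2$, $u^*=0$ for every $\varepsilon$. Hence the law of the system tends to the equal mixture of the two ground states.

b) On the dimerized lattice with $q=2$, $u^*=0$ for every $\varepsilon$.

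c) On the dimerized lattice with $q>4$ and $\varepsilon\le1/2$, $u^*>0$. Moreover $u^*\ge\frac32-C/q$.

d) On the dimerized lattice with $q=4$ and $\varepsilon\le10^{-4}$, $u^*>0$.

In equilibrium the two lattices have the same threshold. Duminil-Copin *et al.* (2018) proved that on a doubly periodic isoradial graph the transition is continuous for $q\le4$ and discontinuous for $q>4$. Their critical weights are $e^{J/T}-1=y_q(\theta)$, where $\theta\in(0,\pi)$ is the angle subtended by the bond and $y_q$ decreases from $\infty$ to $0$. In our lattice every face and every site has one strong and three weak bonds. At the temperature where $\theta_{\rm strong}+3\theta_{\rm weak}=2\pi$ the lattice therefore has a periodic isoradial embedding, and their theorem applies.

It is convenient to label the dimers, or *cells*, by $x\in\mathbb Z^2$. Cell $x$ has a *back* site at $(x_1+x_2,\,x_2-x_1)$ and a *front* site just to the right of it. The front of $x$ is weakly bonded to the backs of its *forward neighbours* $x+e_1$, $x+e_2$ and $x+e_1+e_2$.

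On the uniform lattice a cell is a single site, which is both front and back. Its forward neighbours are $x+e_1$ and $x+e_2$. On both lattices, *backward neighbours* are defined by reversing the signs.

We write $\langle\cdot\rangle$ for expectation, $\nabla_if(x)=f(x+e_i)-f(x)$, and $c,C$ for positive constants.

## Glassy states for many colours

Fix a colour $A$. A site can acquire $A$ only from its partner or from all three weak neighbours. So a doubly infinite directed path of cells that is free of $A$ remains free of $A$. This is the blocking mechanism of oriented bootstrap and jamming percolation (Schonmann 1992, Toninelli *et al.* 2006). For $q$ near $5$ we must also use cells that expel $A$ early.

**Blocking paths.** Let $q\ge5$ and $\varepsilon\le1/2$. Mark sites independently with probability $1/5$, in such a way that every site initially coloured $A$ is marked. Label rings independently with probability $1/2$, in such a way that every weak ring is labelled. Give the back and the front of cell $x$ values $Y_x$ and $Z_x$ as follows.

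- If neither site is marked, each gets the time of its first labelled ring.
- Suppose one site is marked and the first ring in the cell, at time $\ell$, is at that site. Then it gets the value $-\ell$. Its partner gets the waiting time from $\ell$ to its own first labelled ring.
- Otherwise both values are $-\infty$.

Call the step $x\to x+e_i$, for $i=1,2$, *open* if $Z_x+Y_{x+e_i}>0$. We claim that no site of a doubly infinite open path receives $A$ at a ring.

Suppose a site does so at time $r$. Then a neighbouring site on the path has colour $A$ at that time. This is either its partner or, if the ring is weak, its weak neighbour on the path. If that neighbour has not yet rung, it is marked and its first ring comes after $r$. This is impossible for the partner, because a marked site rings first in its cell. It is impossible for the weak neighbour, because the two values would have a negative sum. So the neighbour received $A$ at an earlier ring. Repeating the argument gives an infinite chain of rings at adjacent sites with decreasing times, which almost surely does not exist.

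**Such paths exist.** Write ${\rm Exp}(\lambda)$ for an exponential variable of rate $\lambda$. Then $Y$ is ${\rm Exp}(1/2)$, $-{\rm Exp}(2)$ or $-\infty$, with probabilities $0.72$, $0.08$ and $0.2$.

Given any positive value of $Y$, the variable $Z$ is ${\rm Exp}(1/2)$ or $-{\rm Exp}(2)$, with probabilities $8/9$ and $1/9$. Given a finite negative value it is ${\rm Exp}(1/2)$, and we may lower it to the same mixture. If $Y=-\infty$ the cell cannot be entered and $Z$ is irrelevant. For a lower bound on forward paths we may therefore take all the $Y$ and $Z$ independent.

Put $S(z)=\mathbb P(Y>-z)$. Explore the cells reached from the origin one diagonal $x_1+x_2=k$ at a time, and from left to right within each diagonal. A cell has two parents on the previous diagonal. When it is examined, its own $Y$ and the $Z$ of its right parent are fresh.

The $Z$ of its left parent, if that parent is reached, has been tested once by the preceding cell. Condition also on the value $z'$ of the other parent of that cell, with $z'=-\infty$ if it is not reached. The law of $Z$ is then reweighted by $S(\max(z,z'))$ or by $1-S(\max(z,z'))$. Either weight, divided by $1-S(z)$, is non-decreasing in $z$. So $Z$ is stochastically larger than a variable $\tilde Z$ whose law is reweighted by $1-S(z)$.

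Given the past, a cell with one or two reached parents is therefore reached with probability at least, respectively,
$$\alpha_1=\langle S(\tilde Z)\rangle,\qquad \alpha_2=\langle S(\max(\tilde Z,Z))\rangle ,$$
where $Z$ and $\tilde Z$ are independent.

Let $U$ be uniform on $[0,1]$. Then $S(Z)$ is distributed as $0.8-0.08\,U^4$ given $Z>0$, and as $0.72\,U^{1/4}$ given $Z<0$. In these two cases the means of $S$ are $0.784$ and $0.576$, and the means of $S(1-S)$ are $0.16888\ldots$ and $0.2304$. Thus
$$\alpha_1=\frac{8\cdot0.16888\ldots+0.2304}{8\cdot0.216+0.424}>0.734 .$$

Next, $\mathbb P(\tilde Z>0)=1.728/2.152>0.8$. Given $\tilde Z>0$, the corresponding $U$ has density at most $0.28/0.216<1.3$. The fourth power of the minimum of two independent uniform variables has mean $1/15$. So when both $Z$ and $\tilde Z$ are positive, the mean of the larger $S$ is at least $0.8-0.08\cdot1.3/15>0.793$. Consequently
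$$\alpha_2\ge\tfrac89\,(0.8\cdot0.793+0.2\cdot0.784)+\tfrac19\cdot0.734>0.784 .$$

Liggett (1995) considers the growth process in which a cell with one or two occupied parents is occupied independently with probability $\alpha_1$ or $\alpha_2$. He proves that it survives with positive probability if $\frac12<\alpha_1\le\alpha_2$ and $\alpha_2\ge4\alpha_1(1-\alpha_1)$. Our exploration dominates the process with parameters $(0.734,\,0.784)$, and $4\cdot0.734\cdot0.266<0.781$.

So an unmarked cell starts an infinite open forward path with positive probability. The same holds backwards, by symmetry. Given that the cell is unmarked, these two events are independent.

**Proof of c).** For some $t_1$, a given site now has positive probability of never being coloured $A$ after time $t_1$. The set of such sites is a translation covariant function of independent variables, so it is ergodic under horizontal shifts. Choose $k$ so that it meets $\{1,\dots,k\}\times\{0\}$ with probability at least $1-1/(2q)$.

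By symmetry, the origin has colour $A$ with probability $1/q$ at every time. Hence for all $t\ge t_1$, one of the first $k$ bonds to its right is broken with probability at least $1/(2q)$. This gives $u^*>0$.

For large $q$, cells are initially free of $A$ independently, with probability at least $1-2/q$. At least two other cells are needed to cut a cell off from infinity. By the contour estimate for oriented percolation (Durrett 1984), a free cell therefore fails to lie on a doubly infinite free path with probability $O(q^{-2})$. Summing over $A$, a cell only ever shows its initial colours with probability $1-O(1/q)$.

Two adjacent cells share an initial colour with probability at most $4/q$. So each weak bond is broken at all times with probability $1-O(1/q)$. There are $3/2$ weak bonds per site. ∎

**Proof of d).** Call a cell *good* if it has no weak ring before time $4$, and if it has either no site coloured $A$, or exactly one, which rings first and does so before time $4$. Good cells are independent and are free of $A$ at time $4$. Their probability is
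$$e^{-8\varepsilon}\Big[\tfrac9{16}+\tfrac3{16}\big(1-e^{-8(1-\varepsilon)}\big)\Big]>0.7493 .$$
The threshold of oriented site percolation on $\mathbb Z^2$ is at most $0.7491$ (Balister *et al.* 1994). So doubly infinite good paths exist, and we conclude as in c). ∎

## Relaxation with two colours

From now on $q=2$, with colours $\pm$. Both dynamics are attractive, so the law at each time is positively associated (Harris 1977). The four lemmas of this section hold on both lattices. The first three use entropy production in the manner of Guo *et al.* (1988).

Take a torus of $N$ cells, and let $\rho$ be the law at time $t$. Neutral flips are reversible with respect to
$$\pi(\sigma)=\big(\varepsilon/(1-\varepsilon)\big)^{\#\text{broken strong bonds}},$$
with $\pi=1$ on the uniform lattice. Put $g=\rho/\pi$.

Let $d(t)$ be the mean number of sites per cell that have a lowering flip. Then $d\le-Cu'(t)$, on the torus as on the plane. Define
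$$D(t)=\frac1N\sum_{\sigma\to\sigma'\ \rm neutral}\pi(\sigma)\Big(\sqrt{g(\sigma')}-\sqrt{g(\sigma)}\Big)^2,\qquad \gamma=d+D .$$

**Lemma 1.** *There is a sequence of times $s\to\infty$, each with its own torus, such that, with $R=\sqrt s$,*
$$R^2\gamma(s)\to0,\qquad R^{-1}\int_0^s\sqrt{\gamma(t)}\,dt\to0 .$$
*The tori can be taken so large that, with probability tending to one, they evolve as the infinite lattice in a box of side $s$ up to time $s$.*

*Proof.* The entropy $\sum\rho\ln g$ is bounded in absolute value by $CN$. Neutral flips contribute at most $-cND$ to its derivative. By Jensen's inequality, a site that has a lowering flip with probability $\delta$ contributes at most
$$C\delta+\delta\ln(1/\delta)\le C\delta+2\delta\ln(1+t)+(1+t)^{-2}.$$
For any $t_0<T$ it follows that
$$\Gamma:=\int_0^T\gamma\,dt\le C+C\ln(1+t_0)+C\,[u(t_0)-u(T)]\ln(1+T).$$
By finite speed of propagation, a large enough torus agrees locally with the plane up to time $T$, with high probability. For such tori $\Gamma=o(\ln T)$, since $t_0$ is arbitrary. By the Cauchy–Schwarz inequality,
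$$\int_{\sqrt T}^T\Big[s\gamma(s)+s^{-1/2}\!\int_0^s\!\sqrt\gamma\,dt\Big]\frac{ds}s\le\Gamma+2\sqrt{\Gamma(1+\ln T)}=o(\ln T).$$
So the bracket is $o(1)$ for some $s\in[\sqrt T,T]$. ∎

Unless stated otherwise, quantities below are taken at these times, and limits are taken along this sequence.

**Lemma 2.** *Fix $k$ sites to be flipped in turn, and let $\tau$ be the resulting map. There are constants $C_k$, with $C_k=Ck$ on the uniform lattice, for which the following hold.*

*(i) If all $k$ flips are neutral on an event $\mathcal A$, then*
$$\sum_{\sigma\in\mathcal A}\pi(\sigma)\big(\sqrt{g(\sigma)}-\sqrt{g(\tau\sigma)}\big)^2\le C_k^2\gamma .$$

*(ii) The probability of meeting a lowering flip, all earlier flips being neutral, is at most $C_k^2\gamma$.*

*(iii) Suppose that in (i) also $k\le2$, and that $\pi(\tau\sigma)=\pi(\sigma)$ and $|\psi'(\tau\sigma)-\psi(\sigma)|\le C$ on $\mathcal A$. Then*
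$$|\langle\psi1_{\mathcal A}\rangle-\langle\psi'1_{\tau\mathcal A}\rangle|\le C\sqrt\gamma\,(\|\psi\|_2+\|\psi'\|_2)+C\sqrt{\mathbb P(\mathcal A)\,\mathbb P(\tau\mathcal A)} .$$

*Proof.* By translation invariance, the flips of one site contribute at most $D$ to the sum that defines $ND$. One flip changes $\pi$ by a bounded factor. So (i) is the triangle inequality in $\ell^2$.

For (ii), let $x_j^2$ be the probability in question for the sequence started at its $j$th site. Then $x_j\le\sqrt d+C'(x_{j+1}+\sqrt D)$, with $C'=1$ on the uniform lattice.

For (iii), apply (i) and Cauchy–Schwarz to the identity
$$\rho\psi-\rho'\psi'=(\sqrt\rho-\sqrt{\rho'})(\sqrt\rho\,\psi+\sqrt{\rho'}\,\psi')+\sqrt{\rho\rho'}\,(\psi-\psi'),$$
in which primed quantities are evaluated at $\tau\sigma$. ∎

Let $H(x)$ indicate that the strong bond of cell $x$ is broken, with $H=0$ on the uniform lattice. Let $w_i(x)$ indicate that the bond from the front of $x$ to the back of $x+e_i$ is broken. Put $n_i=H+w_i$ for $i=1,2$.

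Neutral flips conserve the total of $n_1+n_2$ on the uniform lattice. On the dimerized lattice they conserve the totals of $n_1$ and $n_2$ separately.

**Lemma 3.** *Let $n$ be one of these conserved fields, and let $m=\lim_{t\to\infty}\langle n(0)\rangle$ on the plane. For every Lipschitz function $\varphi$ of compact support,*
$$R^{-2}\sum_x\varphi(x/R)\,n(x)\to m\int\varphi\quad\text{in }L^1 .$$

*Proof.* The limit $m$ exists because $\int d\,dt<\infty$. Put
$$\Psi=\frac1N\sum_z\Big|R^{-2}\sum_x\varphi\Big(\frac{x-z}R\Big)(n(x)-m)\Big| .$$
A neutral flip changes $\Psi$ by $O(1/(NR))$, and a lowering flip changes it by $O(1/N)$. Pair each neutral flip with its reverse and use Cauchy–Schwarz. This bounds the time derivative of $\langle\Psi\rangle$ by $C(\sqrt D/R+d)$.

By Lemma 1, $\langle\Psi\rangle$ therefore changes between a fixed time $t_0$ and $s$ by at most $o(1)+C[u(t_0)-u^*]$. At time $t_0$ the ergodic theorem gives $\langle\Psi\rangle\to|\langle n(0)\rangle_{t_0}-m|\,|\int\varphi|$. Now let $t_0\to\infty$. ∎

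Let $F(x)$ indicate that all the bonds from $x$ to its forward neighbours are broken. Let $B(x)$ indicate the same for its backward neighbours. For the uniform lattice with the Glauber rule, the next statement is due to Camia *et al.* (2002).

**Lemma 4.** $\kappa:=\langle F+B+H\rangle\to0$.

*Proof.* Take a weak limit of the laws. By Lemma 2(ii), almost every configuration is *stable*, meaning that no finite sequence of allowed flips lowers its energy.

If $H(x)=1$ in a stable configuration, the six weak bonds of $x$ are unbroken. Let every front copy its back. This preserves stability and translation invariance, and it gives $F(x)=1$ wherever $H(x)$ was $1$. So we may assume that $H\equiv0$, and that each cell has a single colour.

A cell with $F=1$ or $B=1$ can be reversed by allowed flips. By stability, its neighbours on the other side have its own colour. By symmetry it is enough to exclude a $-$ cell $x$ with $B(x)=1$. The forward neighbours of such a cell are $-$.

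Let $j\ge0$ be the largest integer such that $x-ie_2$ is $+$ and $x+e_1-ie_2$ is $-$ for all $1\le i\le j$. By Poincaré recurrence the column of $x$ contains infinitely many $-$ cells below $x$, so $j$ is finite.

The cell $x-(j+1)e_2$ is $+$. For $j=0$ this follows from $B(x)=1$. Otherwise we could reverse $x-e_2,\dots,x-je_2$ in turn, each having $F=1$ when its turn comes, and stability applied to the last of them gives the claim. By maximality of $j$, the cell $x+e_1-(j+1)e_2$ is also $+$.

Starting again from the unmodified configuration, we can therefore reverse $x+e_1-je_2,\dots,x+e_1-e_2$ in turn, each having $B=1$, and then reverse $x$. Now $x+e_1$ is a $-$ cell with $B=1$.

The argument can be repeated, since each stage alters finitely many cells and none further along the row of $x$. Hence all the cells $x+ke_1$, $k\ge0$, were originally $-$, while $x-e_1$ was $+$. By recurrence this has probability zero. ∎

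## Two colours on the uniform lattice

We show that domains of size $O(R)$ carry a vanishing energy, and then that they would carry a positive energy if $u^*>0$. Plaquette $z$ is the unit square with lower left corner $z$.

**Chessboard plaquettes are rare.** Let $X$ be the probability that a given plaquette has all four bonds broken. We claim that
$$RX\to0. \tag{1}$$
Say that $(0,0)$ and $(1,1)$ are $+$, and that $(1,0)$ and $(0,1)$ are $-$. Call the plaquette *intact* if, for all $1\le i\le r$, the sites $(i,1)$ and $(1,i)$ are $+$ and the sites $(i,0)$ and $(0,i)$ are $-$.

Suppose the condition on the two rows first fails at $i+1$.

- If $(i+1,1)$ is $-$, flip $(1,1),\dots,(i,1)$ in turn.
- If $(i+1,0)$ is $+$, flip $(1,0),\dots,(i,0)$ in turn.

In either case every flip is allowed and the last one lowers the energy. The two columns are treated in the same way. By Lemma 2(ii), the plaquettes that are not intact contribute at most $Cr^2\gamma$ to $X$.

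For an intact plaquette and $1\le i,j\le r$, the flips $(1,1),\dots,(i,1),(1,2),\dots,(1,j)$ are all allowed. The $r^2$ images of the event are disjoint, so one of them has probability at most $r^{-2}$. Lemma 2(i) and (ii) then give $X\le C(r^{-2}+r^2\gamma)$.

Taking $r=\lceil M\sqrt R\,\rceil$, we get $RX\le C(M^{-2}+M^2R^2\gamma)$. Since $M$ is arbitrary, (1) follows.

**Small domains carry no energy.** Put $\ell=\lceil R\rceil$. For a connected component $K$ of the $-$ sites, let $\chi(K)$ be $1$ if its $\ell^\infty$ diameter is at most $6\ell$, be $0$ if the diameter exceeds $12\ell$, and interpolate linearly in between. Let $\partial K$ be the set of bonds leaving $K$, and put
$$\beta=\frac1N\Big\langle\sum_K\chi(K)\,|\partial K|\Big\rangle .$$

Let $f=\nabla_2n_1+\nabla_1n_2$. Inspection of the colourings of a plaquette gives
$$f(z)=2\,[B(z+e_1+e_2)-F(z)].$$
Write $f=\sum_Kf^K$, where $f^K$ counts only the bonds of $\partial K$, and set
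$$\psi_K(z)=\chi(K)\Big(z_1+z_2-\min_{y\in K}(y_1+y_2)\Big).$$
Summation by parts gives $\sum_zf^K(z)\psi_K(z)=-\chi(K)|\partial K|$.

Define $\psi(z)=\psi_K(z)$ if plaquette $z$ meets exactly one component $K$, and $\psi(z)=0$ otherwise. Then $|\psi|\le CR$. Only a chessboard plaquette can meet two components, so
$$\beta\le2\,\big|\langle B(0)\,\psi(-e_1-e_2)\rangle-\langle F(0)\,\psi(0)\rangle\big|+CRX .$$

Let $\tau$ flip the origin. Let $\mathcal A$ be the event that $F(0)=1$, the flip is neutral, plaquette $0$ is not a chessboard before the flip, and plaquette $-e_1-e_2$ is not one after it. By Lemma 2(i), the events $\mathcal A$ and $\tau\mathcal A$ differ from $\{F(0)=1\}$ and $\{B(0)=1\}$ by sets of probability at most $C(X+\gamma)$.

On $\mathcal A$ the flip adds one site to a component, or removes one, without merging or splitting components. So $\psi(-e_1-e_2)$ after the flip differs by $O(1)$ from $\psi(0)$ before it. Lemma 2(iii) yields
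$$\beta\le C\,(R\sqrt\gamma+\kappa+RX+R\gamma)\to0. \tag{2}$$

**Small domains exist.** We use the theorem of Köhler-Schindler and Tassion (2023). It applies to any positively associated bond percolation on $\mathbb Z^2$ that has all the lattice symmetries. It bounds the probability of crossing a $6\ell\times2\ell$ rectangle the long way from below by a universal increasing homeomorphism of the probability of crossing it the short way.

On the infinite lattice, declare a dual bond open unless it crosses a bond between two $-$ sites. This process is symmetric and positively associated. A square has an open left–right crossing if it has a $+$ left–right crossing, and also if it has no $-$ top–bottom crossing. By symmetry the probabilities of these two events add up to $1$. So the short crossings have probability at least $1/2$, and the long ones have probability at least $c$.

By association, with probability at least $c^4$ there is an open circuit in the annulus between $[-\ell,\ell]^2$ and $[-3\ell,3\ell]^2$. Every $-$ component that meets the inner box then has $\chi=1$. By Lemma 1 the same holds on our tori, up to a probability $o(1)$.

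If $u^*>0$, Lemma 3 shows that the inner box contains at least $cR^2$ broken bonds with probability tending to one. Then $\beta$ is bounded away from zero, which contradicts (2). This proves a). ∎

## Two colours on the dimerized lattice

The quarter-turn symmetry is now absent, and a different argument is needed. We show that locally $n_1n_2$ vanishes, while on the scale $R$ it must average to $m^2$.

To cell $x$ belong two faces of the lattice, $i=1,2$. Their common *short side* is the bond from the front of $x$ to the back of $x+e_1+e_2$. The *long side* of face $i$ joins the same two sites through the cell $x+e_i$. It consists of a weak, a strong and a weak bond.

Let $p_i(x)\in\{0,2\}$ be the number of broken bonds on the long side minus the number on the short side. Call the face *pinned* if $p_i(x)=2$. A neutral flip changes the three weak bonds at a site in one sense and the strong bond in the opposite sense. It therefore leaves every $p_i$ unchanged.

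**Pinned faces disappear.** We claim that
$$\langle p_1+p_2\rangle\to0. \tag{3}$$

We work here on the plane. Since $\int d\,dt<\infty$, each $p_i(x)$ is eventually constant.

The colours on a permanently pinned face are also eventually constant. Indeed, if its strong bond is broken, one of its sites has a lowering flip. If its strong bond is unbroken, any neutral flip on the face breaks it. So of any two consecutive flips on the face, one starts from a state in which a lowering flip is available there. The mean number of such flips is at most $C\int d\,dt$.

Let $\Pi$ be the family of permanently pinned faces, with their final colours. It is a translation covariant function of independent variables, and hence mixing. Suppose that (3) fails, so that $\Pi$ has positive density.

Take a joint weak limit $(\sigma,\Pi)$ of the configuration at time $s$ and $\Pi$, and let $\mu$ be the law of $\sigma$. The pinned faces of $\sigma$ are exactly those of $\Pi$, and $F=B=H=0$ by Lemma 4. Two cases arise at each cell $x$.

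- If $p_1(x)=p_2(x)=0$, then $n_1(x)=n_1(x+e_2)$ and $n_2(x)=n_2(x+e_1)$.
- Otherwise $n_i(x)=p_i(x)/2$.

By mixing, pinned faces occur arbitrarily far along every row and column of cells. So $\Pi$ determines $n_1$ and $n_2$, and then $\sigma$. Thus $\mu$ is mixing. It is also positively associated, and symmetric under colour reversal and under reflection in horizontal lattice lines.

We now adapt an argument of Gandolfi *et al.* (1988), using the original site coordinates. Since $F=H=0$, every site starts an infinite *directed* path of its own colour, going from back to front and from front to a forward neighbour. Such paths never step left, and they cross every column to their right.

Fix $k$. For even $j$, let $\mathcal M_j$ be the event that the segment $\{j\}\times[-k,k]$ is all $-$. By association it has positive probability, independent of $j$. On $\mathcal M_j$, a directed $+$ path from the origin enters column $j$ above or below this segment.

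The existence of such a path is an increasing event, and $\mathcal M_j$ is decreasing. So the path exists with probability at least $\mu(\sigma_0=+\mid\mathcal M_j)$, which tends to $1/2$ by mixing. By reflection, for large $j$ there is a path entering above height $k$ with probability at least $1/5$. By reflection and association, with probability at least $1/25$ there is in addition a directed $+$ path from $(0,2k)$ that enters column $j$ below height $k$.

A $-$ site between $(0,0)$ and $(0,2k)$ would start a directed $-$ path that stays above the first of these paths and below the second. This is impossible in column $j$. So $\{0\}\times[0,2k]$ is all $+$ with probability at least $1/25$, for every $k$. This contradicts mixing, and (3) follows.

Returning to the tori, we measure translation invariant random fields by
$$\|f\|_*=\inf\big\{R\langle|f_0|\rangle+\langle|f_1|\rangle+\langle|f_2|\rangle:\ f=f_0+\nabla_1f_1+\nabla_2f_2\big\},$$
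where $f_0,f_1,f_2$ range over jointly translation invariant fields.

**The antisymmetric derivative.** Put $\omega=\nabla_2n_1-\nabla_1n_2=p_2-p_1$. We claim that
$$\|\omega\|_*\to0. \tag{4}$$

Let $M_r$ denote the average over a box of side $r$. By (3),
$$\|\omega-M_r\omega\|_*\le Cr\langle|\omega|\rangle\to0 .$$
Only lowering flips change $\omega$, and each of them changes $n_1$ and $n_2$ by a bounded local amount. Hence
$$\|M_r\omega(s)-M_r\omega(t_0)\|_*\le C[u(t_0)-u^*]+o(1).$$
Finally, $\|M_r\omega(t_0)\|_*\le\sum_i\langle|M_rn_i-\langle n_i\rangle|\rangle_{t_0}$, which is small for large $r$ by the ergodic theorem. Letting $s$, then $r$, then $t_0$ tend to infinity gives (4).

**The symmetric derivative.** We claim that also
$$\|\nabla_2n_1+\nabla_1n_2\|_*\to0. \tag{5}$$
Since $\langle H\rangle\to0$, it is enough to treat $f=\nabla_2w_1+\nabla_1w_2$. We have $f(x)=k_1+k_2$, where $k_i$ is the indicator that the last bond of long side $i$ is broken, minus the indicator that its first bond is broken.

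Call $x$ *bad* if at most two neutral flips near $x$ make a lowering flip available near $x$. By Lemma 2(ii) this has probability at most $C\gamma$. If $x$ is not bad, a broken strong bond near $x$ has no broken weak bond adjacent to it. There are then two cases.

- If the short side is unbroken, $k_1=k_2=0$.
- If it is broken, each long side has exactly one broken bond. It is the first, middle or last one according as $k_i=-1$, $0$ or $1$.

Let $I_{k_1,k_2}$ indicate the second case with the given values. Outside the bad event,
$$f=2\,(I_{1,1}-I_{-1,-1})+(I_{0,1}-I_{-1,0})+(I_{1,0}-I_{0,-1}).$$
Up to bad events, the two patterns in each bracket are exchanged by two neutral flips that together preserve $\pi$:

| Pattern at $x$ | Flip, in this order | Result |
|---|---|---|
| $(-1,-1)$ | front of $x$, back of $x$ | $(1,1)$ at $x-e_1-e_2$ |
| $(-1,0)$ | back of $x+e_2$, front of $x$ | $(0,1)$ at $x-e_1$ |
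| $(0,-1)$ | back of $x+e_1$, front of $x$ | $(1,0)$ at $x-e_2$ |

Each of these patterns has probability at most $\kappa$.

Let $\psi=(R^{-2}-\Delta)^{-1}f$, where $\Delta$ is the lattice Laplacian on cells. Then $|\psi|\le CR^2$, and
$$Q:=\langle f(0)\psi(0)\rangle=\langle|\nabla\psi|^2\rangle+R^{-2}\langle\psi^2\rangle .$$
The Green function of $R^{-2}-\Delta$ differs by at most $1$ between neighbouring cells, because its differences form an acyclic flow from a unit source. A flip changes $f$ by a bounded number of dipoles, so it changes $\psi$ by $O(1)$ everywhere.

Apply Lemma 2(iii) to each row of the table. The translations in the last column cost $C\sqrt\kappa\,\|\nabla\psi\|_2$, and the bad events cost $CR^2\gamma$. We obtain
$$Q\le C(R\sqrt\gamma+\sqrt\kappa)\sqrt Q+C\kappa+CR^2\gamma .$$
Thus $Q\to0$. Since $f=R^{-2}\psi-\Delta\psi$, we get $\|f\|_*\le C\sqrt Q$, and (5) follows.

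**Proof of b).** If $n_1(x)n_2(x)\ne0$, then $H(x)=1$, or $F(x)=1$, or both faces of $x$ are pinned. So $\langle n_1n_2\rangle\to0$, by Lemma 4 and (3).

Rescale the cells by $1/R$, and regard $n_1$ and $n_2$ as bounded step functions on the unit square. Write $W^{-1,1}$ for the dual of the Lipschitz functions that vanish on its boundary. By (4), (5) and summation by parts, the $W^{-1,1}$ norms of $\partial_2n_1$ and $\partial_1n_2$ tend to zero in mean.

By reflection, $n_1$ and $n_2$ have the same limiting mean $m$. Using Lemma 3 for a countable dense set of test functions, we can choose a sequence of realizations along which
$$n_1,n_2\rightharpoonup m\ \text{ in }L^2,\qquad \partial_2n_1,\ \partial_1n_2\to0\ \text{ in }W^{-1,1},\qquad\int n_1n_2\to0 .$$

We now use the div–curl lemma of Conti *et al.* (2011). Suppose that $V_k\rightharpoonup V$ and $W_k\rightharpoonup W$ in $L^2$, that $V_k\cdot W_k$ is equi-integrable, and that $\operatorname{div}V_k\to\operatorname{div}V$ and $\operatorname{curl}W_k\to\operatorname{curl}W$ in $W^{-1,1}$. Then $V_k\cdot W_k\rightharpoonup V\cdot W$ in $L^1$.

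Applied to the fields $(n_2,0)$ and $(n_1,0)$, it gives $\int n_1n_2\to m^2$. Hence $m=0$.

A broken short side forces a broken bond on the long side, so $u\le\langle n_1+n_2\rangle$. Therefore $u^*=0$. ∎

## Discussion and conclusions

The transition proposed by de Oliveira and Petri does occur in a ferromagnet with nearest neighbour interactions and no disorder. On the dimerized square lattice the Glauber quench loses all its energy for $q=2$, and is glassy throughout their range $q>4$. Since the two-colour system orders, the arrest cannot come from finite stable clusters. It comes from infinite directed paths that avoid one colour, and these appear when each colour is scarce enough.

The proposed link with the equilibrium phase diagram does not hold in general. With biased ties the same Hamiltonian orders at $q=2$ and is glassy at $q=4$, although both values have a continuous transition.

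Several questions are not settled here:

- We have not decided whether $u^*>0$ on the uniform lattice for any $q\ge3$. Two neighbours suffice there to spread a colour, so our blocking paths are not available.
- On the dimerized lattice, $q=3$ remains open, and so does $q=4$ with unbiased ties.
- The proofs of c) and d) need each update to choose a colour of least energy, so they do not cover the Metropolis rule.
- Results a) and b) give no rate, and the $t^{-1/2}$ law is still unproved.
- We have not treated the hard particle models.
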